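\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\QQbar}{\overline{\bbQ}}
\newcommand{\Qab}{\bbQ^{\mathrm{ab}}}
\newcommand{\Kcyc}{K^{\mathrm{cyc}}}
\newcommand{\Gal}{\operatorname{Gal}}

\renewcommand{\labelenumi}{(\Alph{enumi})}
\numberwithin{equation}{section}

\title[Parabolic parameters over cyclotomic fields]{Parabolic parameters for unicritical polynomials over cyclotomic fields}
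\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex number $c$ is a parabolic parameter for the family $z^d + c$ if this polynomial has a cycle whose multiplier is a root of unity. When $d = 2$, the parabolic parameters of periods one and two all lie in cyclotomic fields, while Koizumi, Murakami, Sano, and Takehira have shown that only one parameter of period three does. We treat all periods and all $d \ge 2$. We prove that the degree of a parabolic parameter over the maximal abelian extension of $\bbQ$ tends to infinity with the period, uniformly in the multiplier, and we determine up to a finite set the parabolic parameters in the cyclotomic closure of any number field. In particular, only finitely many cyclotomic parabolic parameters for $z^2 + c$ have period greater than two. We also show that the degrees of the period-doubling points of the logistic map grow doubly exponentially.
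\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $d \ge 2$. For $c \in \bbC$ we write $f_c(z) := z^d + c$, and $f_c^n$ denotes the $n$th iterate of $f_c$. The \textbf{multiplier} of a cycle of exact period $m$ is the value of $(f_c^m)'$ at any of its points. We call $c$ a \textbf{parabolic parameter} if $f_c$ has a cycle whose multiplier is a root of unity. Such a cycle is unique. If it has exact period $m$ and its multiplier has order $q$, we say that $c$ has \textbf{period} $m$ and \textbf{type} $(m,q)$. Parabolic parameters are algebraic numbers, and they lie on the boundary of the \textbf{Multibrot set}
\[
	\calM := \{c \in \bbC : \text{the orbit of $0$ under $f_c$ is bounded}\},
\]
which for $d = 2$ is the Mandelbrot set.

In 1995, Morton and Vivaldi introduced the \textbf{delta factors} $\Delta_{mq,m} \in \bbZ[c]$ of the quadratic family, whose roots are the parameters of type $(m,q)$. They predicted that the type is the only Galois invariant:

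\begin{conj}[Morton--Vivaldi \cite{MV}]\label{conj:MV}
For $d = 2$, every delta factor $\Delta_{mq,m}$ is irreducible over $\bbQ$.
\end{conj}

This conjecture is open, so one cannot appeal to it in deciding which parabolic parameters lie in a given field. For $d = 2$, that problem has been solved directly in a few cases. Buff and Koch \cite{BK} showed that the totally real parabolic parameters are $1/4$, $-3/4$, $-5/4$, and $-7/4$, and Murakami, Sano, and Takehira \cite{MST} found those of degree at most two over $\bbQ$. The maximal abelian extension $\Qab$ behaves differently, because it contains the two infinite families
\begin{equation}\label{eq:families}
	c = \frac{\zeta}{2} - \frac{\zeta^2}{4} \qquad \text{and} \qquad c = -1 + \frac{\zeta}{4},
\end{equation}
with $\zeta$ a root of unity. These are the parabolic parameters of periods one and two. The next period was settled by Koizumi, Murakami, Sano, and Takehira, as the main step in their proof of Conjecture~\ref{conj:MV} for $m = 3$.

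\begin{thm}[{Koizumi--Murakami--Sano--Takehira \cite[\S 4]{KMST}}]\label{thm:KMST}
For $d = 2$, the only parabolic parameter of period three in $\Qab$ is $-7/4$.
\end{thm}

Their proof rests on an explicit rational parametrization of the curve of $3$-cycles, and no such parametrization exists for large periods.

Much more is known about \emph{postcritically finite} polynomials. Let $K$ be a number field, and let $\Kcyc$ be the field obtained from $K$ by adjoining all roots of unity. Ingram and Mello \cite{IM} proved that only finitely many monic centered postcritically finite polynomials of a given degree are defined over $\Kcyc$. Sano \cite{Sano} listed the postcritically finite maps $f_c$ with $c$ in a CM field, and there is also a finiteness theorem of Zhang over $K^{\mathrm{ab}}$, deduced from a lower bound for the critical height (see \cite[\S 1]{Sano}). These arguments use either that the critical orbit has bounded denominators or that the critical height vanishes. Neither is true at a parabolic parameter, where the critical point escapes to infinity at every place dividing $d$ (Remark~\ref{rem:escape}).

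To state our result, we set
\[
	\nu_d(m) := \sum_{k \mid m} \mu(m/k)\, d^{k-1},
\]
where $\mu$ is the M\"obius function. This is the number of $c \in \bbC$ for which $0$ has exact period $m$ under $f_c$.

\begin{thm}\label{thm:main}
Let $K$ be a number field, let $D \ge 1$, and let $\calP$ be the set of parabolic parameters $c$ for which $[\Kcyc(c) : \Kcyc] \le D$. Then
\begin{enumerate}
	\item the periods of the elements of $\calP$ are bounded in terms of $d$ and $D \cdot [K:\bbQ]$; and
	\item all but finitely many elements of $\calP$ have a period $m$ with $\nu_d(m) \le D$.
\end{enumerate}
Conversely, if $d^{1/(d-1)} \in K$, then $\calP$ contains every parabolic parameter whose period $m$ satisfies $\nu_d(m) \le D$.
\end{thm}

Taking $D = 1$, we obtain the following description of the cyclotomic parabolic parameters.

\begin{cor}\label{cor:cyclotomic}
Let $K$ be a number field.
\begin{enumerate}
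	\item If $d = 2$, then $\Kcyc$ contains only finitely many parabolic parameters besides those in \eqref{eq:families}.
	\item If $d \ge 3$, then all but finitely many parabolic parameters in $\Kcyc$ have period one.
	\item If $d \ge 4$, then $\Qab$ contains only finitely many parabolic parameters.
\end{enumerate}
\end{cor}

The substance of Theorem~\ref{thm:main} is part (A), in which the period and the multiplier both vary. It gives a bound in the direction of Conjecture~\ref{conj:MV} that holds for all $q$ at once.

\begin{cor}\label{cor:delta}
For each $d$ there is a function $\omega(m)$, tending to infinity with $m$, such that every parabolic parameter of type $(m,q)$ has degree at least $\omega(m)\varphi(q)$ over $\bbQ$.
\end{cor}

Our proof does not make $\omega$ explicit, and it does not identify the finite exceptional sets. In particular, we do not know whether $-7/4$ is the only exception in Corollary~\ref{cor:cyclotomic}(A) when $K = \bbQ$.

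For one classical sequence of parameters we can give explicit bounds by a separate argument. Let $B_n$ be the $n$th bifurcation point in the period-doubling cascade of the logistic map $x \mapsto rx(1-x)$. At $r = B_n$ the map has a cycle of period $2^{n-1}$ and multiplier $-1$. One has $B_1 = 3$ and $B_2 = 1 + \sqrt 6$, and $B_3$ has degree $12$. The degree of $B_4$ is $240$, as predicted by Bailey and Broadhurst \cite{BB} and confirmed by Kotsireas and Karamanos \cite{KK}.

\begin{thm}\label{thm:cascade}
Let $m \ge 2$ be a power of two, and let $\mathcal{R}_m$ be the set of $r \in \bbC$ for which $x \mapsto rx(1-x)$ has a cycle of exact period $m$ and multiplier $-1$.
\begin{enumerate}
	\item The degree over $\bbQ$ of each $r \in \mathcal{R}_m$ is divisible by $2^{m/2}$.
	\item The set $\mathcal{R}_m$ consists of at most $m/2$ Galois orbits.
\end{enumerate}
In particular, $2^{2^{n-2}} \le [\bbQ(B_n) : \bbQ] < 2^{2^{n-1}}$ for all $n \ge 2$.
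\end{thm}

The proof of Theorem~\ref{thm:main} begins with Loxton's theorem on cyclotomic integers, which turns a question over $\Qab$ into one about torsion points on a torus. This device is due to Dvornicich and Zannier \cite{DZ}, and it is also the first step in \cite{IM}. We use it to place $\calP$ on finitely many real algebraic arcs \emph{contained in} $\partial\calM$. We then show that the boundary of $\calM$ is too irregular to contain an analytic arc through a parabolic parameter, unless some cycle is indifferent along the whole arc. Each of our arcs therefore carries only finitely many periods.

The article is arranged as follows. In \S\ref{sec:background} we collect the facts that we need about dynatomic curves and the Multibrot set. The arithmetic half of the argument, which involves no dynamics, is in \S\ref{sec:cyclotomic}. In \S\ref{sec:given} we consider one period at a time and prove Theorem~\ref{thm:cascade}. We study arcs in $\partial\calM$ in \S\ref{sec:large}, and Theorem~\ref{thm:main} and its corollaries are deduced in \S\ref{sub:proof}.


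\section{Parabolic parameters}\label{sec:background}

We regard $\QQbar$ as a subfield of $\bbC$, and all cycles are understood to lie in $\bbC$. Since $f_c$ has a single critical point in $\bbC$, it has at most one non-repelling cycle \cite{Douady}. We will use this fact repeatedly.

\subsection{Dynatomic curves}

Let $Y_1(m)$ be the affine plane curve defined by the \textbf{dynatomic polynomial}
\[
	\Phi_m(z,c) := \prod_{k \mid m} \left(f_c^k(z) - z\right)^{\mu(m/k)} \in \bbZ[z,c].
\]
This curve contains every pair $(z,c)$ for which $z$ has exact period $m$ under $f_c$, and near such a pair $f_c^m(z) - z$ is a local equation for it. At the finitely many remaining points, $z$ has smaller period and $(f_c^m)'(z) = 1$; see \cite[Thm.~4.5]{Silverman}. The map $(z,c) \mapsto (f_c(z),c)$ is an automorphism of $Y_1(m)$ of order $m$.

\begin{thm}[{\cite{GO}}]\label{thm:smooth}
For all $d \ge 2$ and $m \ge 1$, the polynomial $\Phi_m$ is irreducible over $\bbC$ and the curve $Y_1(m)$ is smooth.
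\end{thm}

For $d = 2$, smoothness is due to Douady and Hubbard \cite{DH} and irreducibility to Bousch \cite{Bousch}. The next lemma is also well known (compare \cite{MilnorArith}).

\begin{lem}\label{lem:integral}
Let $c$ be a parabolic parameter. Then $d^2c$ is an algebraic integer, and every Galois conjugate of $c$ is a parabolic parameter of the same type.
\end{lem}

\begin{proof}
As $c \to \infty$, every periodic point of $f_c$ satisfies $|z| \sim |c|^{1/d}$. Hence $(f_c^m)'(z)$ is a nonconstant function on $Y_1(m)$. It is defined over $\bbQ$, so it takes algebraic values only at algebraic points. Thus parabolic parameters are algebraic, and Galois conjugation clearly preserves the type.

Let $|\cdot|_v$ be a nonarchimedean absolute value on $\QQbar$ with $|c|_v > 1$. If $|z|_v^d > |c|_v$, then $z$ escapes to infinity under $f_c$. If $|z|_v^d < |c|_v$, then $|f_c(z)|_v = |c|_v$, and again $z$ escapes. So each point of the parabolic cycle satisfies $|z|_v^d = |c|_v$. The multiplier is a unit, so $|d|_v \, |c|_v^{(d-1)/d} = 1$, and therefore $|c|_v = |d|_v^{-d/(d-1)} \le |d|_v^{-2}$.
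\end{proof}

\begin{rem}\label{rem:escape}
If $v$ divides $d$ and $|c|_v \le 1$, then every multiplier of $f_c$ has $v$-adic absolute value less than one. A parabolic parameter therefore has $|c|_v > 1$ at each such $v$, and its critical orbit is $v$-adically unbounded.
\end{rem}

\subsection{Hyperbolic components and wakes}

A \textbf{hyperbolic component} of period $m$ is a connected component of the open set of $c$ for which $f_c$ has an attracting cycle of exact period $m$. Hyperbolic components lie in the interior of the compact set $\calM$. In particular, $f_c$ has no attracting cycle when $c \in \partial\calM$.

Each hyperbolic component $W$ lies in an open set $U(W) \subseteq \bbC$, called its \textbf{wake}. If $W$ has period one, then $U(W) = \bbC$. Otherwise $U(W)$ is the region containing $W$ that is cut out by the two parameter rays landing at the root of $W$. We need only the following properties of wakes. For $d = 2$ they go back to Douady and Hubbard \cite{DH}, and a complete account is given in \cite[\S\S 6--7]{MilnorRays}. For general $d$, see \cite{EMS} and \cite[\S 2]{Schleicher}.

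\begin{thm}\label{thm:wakes}
Every parabolic parameter lies in $\partial\calM$. Moreover:
\begin{enumerate}
	\item If $c$ has type $(m,q)$ with $q \ge 2$, then there are hyperbolic components $W$ and $W'$, of periods $m$ and $mq$, with $c \in \partial W \cap \partial W' \cap U(W)$. We call $W'$ the \textbf{satellite} of $W$ \textbf{attached at} $c$.
	\item For every hyperbolic component $W$, the wakes of the satellites of $W$ are pairwise disjoint, and they cover $(\calM \cap U(W)) \setminus \overline{W}$.
	\item If $W'$ is the satellite of $W$ attached at $c$, then $\overline{U(W')} \cap \overline{W} = \{c\}$.
\end{enumerate}
\end{thm}

Part (B) says that there are no irrational subwakes. It is unconditional, and in particular does not depend on the local connectivity of $\calM$.


\section{Cyclotomic points on compact sets}\label{sec:cyclotomic}

We identify $\bbC^n$ with $\bbR^{2n}$ when speaking of semialgebraic sets. The aim of this section is the following statement, which we will apply to $X = \partial\calM$.

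\begin{prop}\label{prop:semialgebraic}
Let $X \subset \bbC$ be compact, and let $N$ and $D$ be positive integers. Let $\Sigma$ be the set of $c \in \QQbar$ such that $Nc$ is an algebraic integer, all conjugates of $c$ over $\bbQ$ lie in $X$, and $[\Qab(c):\Qab] \le D$. Then there is a semialgebraic set $\Gamma$ with
\[
	\Sigma \subseteq \Gamma \subseteq X.
\]
\end{prop}

Two ingredients are needed. The first is Loxton's theorem.

\begin{thm}[{\cite[Thm.~1]{Loxton}}]\label{thm:loxton}
For every $B > 0$ there is an integer $L$ with the following property: each algebraic integer in $\Qab$ whose conjugates all have absolute value at most $B$ is a sum of at most $L$ roots of unity.
\end{thm}

The second is a form of the equidistribution of torsion points (compare \cite{Bilu}). We include the short proof. Let $\bbT \subset \bbC$ be the unit circle.

\begin{lem}\label{lem:torus}
Let $F$ be a cyclotomic field, and let $S \subseteq \bbT^n$ be a set of torsion points that is stable under $\Gal(\QQbar/F)$. Then the closure of $S$ in $\bbT^n$ is a finite union of translates of closed subtori. In particular, it is semialgebraic.
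\end{lem}

\begin{proof}
We argue by induction on $n$, the case $n = 0$ being trivial. Enumerate the nontrivial characters of $\bbT^n$ as $\chi_1, \chi_2, \ldots$.

Suppose first that $S$ is covered by finitely many of the kernels $\ker \chi_j$. Then $S$ is covered by finitely many cosets $\eta H$, where $\eta$ is a torsion point and $H$ is a subtorus of dimension $n - 1$. For each of these, the set $\eta^{-1}S \cap H$ is stable under $\Gal(\QQbar/F(\eta))$. There is an isomorphism $H \cong \bbT^{n-1}$ given by monomials, and it respects the Galois action on torsion points. The inductive hypothesis now applies.

Otherwise, we may choose points $u_j \in S$ outside $\ker\chi_1 \cup \cdots \cup \ker\chi_j$. Let $\chi$ be a nontrivial character. For each $k \ge 1$ we have $\chi(u_j)^k \ne 1$ when $j$ is large, so the order of $\chi(u_j)$ tends to infinity.

Suppose that $F$ is generated by the $h$th roots of unity. Let $\zeta$ be a root of unity of order $\ell$, and put $g := \gcd(\ell,h)$. The conjugates of $\zeta$ over $F$ are the $\varphi(\ell)/\varphi(g)$ numbers $\zeta^a$ with $a \in (\bbZ/\ell\bbZ)^\times$ and $a \equiv 1 \pmod g$. Their sum is
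\[
	\sum_{e \mid \ell} \mu(e) \sum_{\substack{a \bmod \ell \\ e \mid a, \ a \equiv 1 \ (\mathrm{mod}\ g)}} \zeta^a.
\]
The inner sum is empty unless $\gcd(e,g) = 1$. In that case $a$ runs through one class modulo $eg$, and the inner sum vanishes unless $eg = \ell$. So the total has absolute value at most one, and the average of the conjugates of $\zeta$ tends to zero as $\ell \to \infty$.

It follows that the average of $\chi$ over the $\Gal(\QQbar/F)$-orbit of $u_j$ tends to zero. By Weyl's criterion, these orbits equidistribute in $\bbT^n$. They lie in $S$, so $S$ is dense in $\bbT^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semialgebraic}]
It is enough to treat those $c \in \Sigma$ whose degree over $\Qab$ is a fixed integer $e \le D$. The coefficients of the minimal polynomial of $Nc$ over $\Qab$ are algebraic integers. Each conjugate of a coefficient is, up to sign, an elementary symmetric function of $e$ points of the compact set $NX$. By Theorem~\ref{thm:loxton}, there is an $L$, independent of $c$, such that every coefficient is a sum of at most $L$ roots of unity. For every $k \ge 2$ the $k$th roots of unity sum to zero, so every coefficient is also a sum of exactly $L + 2$ roots of unity.

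Put $n := e(L+2)$, and for $u = (u_{ij}) \in \bbT^n$ define
\[
	G(u,T) := T^e + \sum_{i=0}^{e-1} \Bigg( \sum_{j=1}^{L+2} u_{ij} \Bigg) T^i.
\]
Let $S$ be the set of torsion points $u \in \bbT^n$ for which $G(u,T)$ is the minimal polynomial of $Nc$ over $\Qab$ for some $c \in \Sigma$. Since $\Sigma$ is stable under $\Gal(\QQbar/\bbQ)$, so is $S$. By Lemma~\ref{lem:torus} its closure $\overline{S}$ is semialgebraic, and by the Tarski--Seidenberg theorem so is
\[
	\Gamma := \{ c \in \bbC : G(u,Nc) = 0 \text{ for some } u \in \overline{S}\}.
\]
This set contains every element of $\Sigma$ of degree $e$. For $u \in S$, all roots of $G(u,T)$ lie in $NX$. The roots of a monic polynomial depend continuously on its coefficients, and $X$ is closed, so the same holds for $u \in \overline{S}$. Hence $\Gamma \subseteq X$.
\end{proof}

We will also use the cyclotomic form of Hilbert's irreducibility theorem, due to Dvornicich and Zannier.

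\begin{thm}[{\cite[Cor.~1]{DZ}}]\label{thm:DZ}
Let $K$ be a number field, and let $F(w,c) \in \Kcyc[w,c]$ have positive degree in $c$. Suppose that $F(t^k,c)$ is irreducible over $\Kcyc$ for every $k \ge 1$. Then $F(\zeta,c)$ is irreducible in $\Kcyc[c]$ for all but finitely many roots of unity $\zeta$.
\end{thm}


\section{Parameters of a given period}\label{sec:given}

\subsection{Degrees over the cyclotomic closure}

When the period is fixed, the degree over $\Kcyc$ can be read off from Theorem~\ref{thm:DZ}. Write $\theta := d^{1/(d-1)}$.

\begin{prop}\label{prop:fixed}
Let $K$ be a number field containing $\theta$, and let $m \ge 1$. Every parabolic parameter of period $m$ has degree at most $\nu_d(m)$ over $\Kcyc$, and all but finitely many have degree exactly $\nu_d(m)$.
\end{prop}

\begin{proof}
Put $\nu := \nu_d(m)$, and consider the function
\[
	w := \theta^m \prod_{i=0}^{m-1} f_c^i(z)
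\]
on $Y_1(m)$. It satisfies $w^{d-1} = (f_c^m)'(z)$.

We first find the zeros of $w$. It has a pole at every point at infinity, since there $c \to \infty$ and $|f_c^i(z)| \sim |c|^{1/d}$. So its zeros are the points at which $0$ has exact period $m$ and $z$ lies in the orbit of $0$. The monic polynomial $f_c^m(0) \in \bbZ[c]$ has degree $d^{m-1}$ and derivative congruent to $1$ modulo $d$, so its roots are simple (this is Gleason's argument). By M\"obius inversion, there are exactly $\nu$ parameters for which $0$ has exact period $m$. Near such a parameter, $c$ is a local coordinate on $Y_1(m)$, and the point $z_0$ of the cycle that is close to $0$ satisfies
\[
	z_0 = f_c^m(z_0) = f_c^m(0) + O(z_0^d).
\]
Thus $z_0$ vanishes to order one, and so does $w$. In all, $w$ has $m\nu$ zeros, each of them simple.

Let $F(w,c) \in K[w,c]$ be the absolutely irreducible polynomial that vanishes on the image of $Y_1(m)$ under $(w,c)$. Both $w$ and $c$ are invariant under the automorphism of order $m$, so $\deg_c F \le \nu$. Since $w$ is nonconstant, $F(a,c)$ is a nonzero polynomial in $c$ for every $a \in \bbC$. As $F(0,c)$ has $\nu$ distinct roots, we conclude that $\deg_c F = \nu$.

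The function field $E := \bbC(w,c)$ has a place at which $w$ has a simple zero. By Eisenstein's criterion, a root $t$ of $t^k = w$ has degree $k$ over $E$. It follows that $c$ has degree $\nu$ over $\bbC(t)$. The coefficients of $F(t^k,c)$, viewed as a polynomial in $c$, have no common zero, so $F(t^k,c)$ is irreducible over $\bbC$.

A parabolic parameter of period $m$ is a root of $F(\zeta,c)$ for some root of unity $\zeta$, which proves the upper bound. By Theorem~\ref{thm:DZ}, for all but finitely many $\zeta$ the polynomial $F(\zeta,c)$ is irreducible over $\Kcyc$ and has degree $\nu$. Each of the remaining $\zeta$ accounts for at most $\nu$ parameters.
\end{proof}

\subsection{The period-doubling cascade}

We now prove Theorem~\ref{thm:cascade}. This subsection is not needed for Theorem~\ref{thm:main}.

The substitution $y = -rx$ conjugates the logistic map to
\[
	g(y) := ry + y^2,
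\]
which is conjugate to $z^2 + c$ with $4c = 2r - r^2$. Put $\pi := r - 1$, and define the monic polynomials
\[
	G_n(y) := \frac{g^n(y) - y}{y} \in \bbZ[\pi][y].
\]
Modulo $2$ the map $g$ is additive, and it defines the Carlitz module over $\bbF_2[r]$. The next lemma is the usual description of the division polynomials of that module.

\begin{lem}\label{lem:carlitz}
If $n$ is a power of two, then
\[
	G_n(y) \equiv \sum_{j=0}^{n} a_{n,j}\, y^{2^j - 1} \pmod 2, \qquad \text{with } a_{n,j} \in \pi^{n-j}\left(1 + \pi\bbF_2[\pi]\right).
\]
\end{lem}

\begin{proof}
Work in the ring of additive polynomials over $\bbF_2[\pi]$, with composition as the product. There $g = \mathrm{id} + h$, where $h(y) = \pi y + y^2$, so $g^n - \mathrm{id} = h^n$ when $n$ is a power of two. For arbitrary $n$, write $h^n(y) = \sum_j a_{n,j} y^{2^j}$. From $h^{n+1} = h^n \circ h$ we get
\[
	a_{n+1,j} = \pi^{2^j} a_{n,j} + a_{n,j-1},
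\]
and the claim follows by induction on $n$.
\end{proof}

Fix an embedding $\QQbar \hookrightarrow \QQbar_2$, and let $v$ be the resulting valuation, with $v(2) = 1$.

\begin{lem}\label{lem:valuation}
Let $r \in \mathcal{R}_m$, and let $y_0, \ldots, y_{m-1}$ be the cycle of $g$ with multiplier $-1$. Then $v(\pi) = 1/m$, and there is an integer $j$ with $m/2 < j \le m$ such that
\[
	v(y_i) = \frac{1}{2^{j-1}m} \quad \text{for all } i.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:integral} and the relation $r^2 - 2r + 4c = 0$, the number $r$ is an algebraic integer. So are the $y_i$, being roots of $G_m$. The multiplier of the cycle is
\begin{equation}\label{eq:multiplier}
	\prod_{i=0}^{m-1} (r + 2y_i) = -1.
\end{equation}
Hence $r^m \equiv 1 \pmod 2$, and $v(\pi) > 0$ because $m$ is a power of two. By Lemma~\ref{lem:carlitz}, the reduction of $G_m$ to the residue field is a power of $y$, so $v(y_i) > 0$ for all $i$. Now \eqref{eq:multiplier} gives $v(r^m + 1) > 1$, and thus $v(r^m - 1) = 1$. Since $r^m - 1 \in \pi^m + 2\pi\bbZ[\pi]$, we obtain $v(\pi) = 1/m$.

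Let $n \in \{m/2, m\}$. For $0 \le j \le n$, the coefficient of $y^{2^j - 1}$ in $G_n$ has valuation $(n-j)/m$. This follows from Lemma~\ref{lem:carlitz} when $n - j < m$, and in the one remaining case the coefficient is $r^m - 1$. All other coefficients have valuation at least one. The vertices of the Newton polygon of $G_n$ are therefore the points
\[
	\left(2^j - 1, \ \frac{n-j}{m}\right), \qquad 0 \le j \le n.
\]
So for each $1 \le j \le n$, the polynomial $G_n$ has exactly $2^{j-1}$ roots of valuation $1/(2^{j-1}m)$, counted with multiplicity.

The polynomial $G_{m/2}$ divides $G_m$, and by this count it takes up all roots with $j \le m/2$. Since $y_0$ has exact period $m$, it is a root of $G_m/G_{m/2}$, so it corresponds to some $j > m/2$. Finally, $y_{i+1} = y_i(r + y_i)$ and $v(r + y_i) = 0$, so all the $y_i$ have the same valuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
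For $r \in \mathcal{R}_m$, let $t(r) := y_0 y_1 \cdots y_{m-1}$. The map $g$ has only one cycle with multiplier $-1$, so $t(r) \in \bbQ(r)$, and $t(\sigma r) = \sigma t(r)$ for all $\sigma \in \Gal(\QQbar/\bbQ)$. By Lemma~\ref{lem:valuation}, we have $v(t(r)) = 2^{1-j}$ with $j - 1 \ge m/2$. The embedding into $\QQbar_2$ was arbitrary, so every place of $\bbQ(r)$ above $2$ has ramification index divisible by $2^{m/2}$. Summing the local degrees proves (A).

For (B), regard $r$ as a variable again, and consider the ring
\[
	A := \bbZ_2[[\pi,y]] \big/ \left( G_m/G_{m/2}, \ (g^m)'(y) + 1 \right).
\]
The second generator of the ideal is congruent to $\pi^m$ modulo $2$, and the first is congruent to a power of $y$ modulo $(2,\pi)$. Together with $2$, they form a system of parameters, hence a regular sequence, in the regular local ring $\bbZ_2[[\pi,y]]$. It follows that $A$ is a free $\bbZ_2$-module of finite rank. Moreover,
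\[
	A/yA = \bbZ_2[[\pi]] \big/ \left(r^{m/2} + 1, \ r^m + 1\right) = \bbF_2[[\pi]] \big/ \left(\pi^{m/2}\right),
\]
so the determinant of multiplication by $y$ on $A$ has valuation $m/2$.

This determinant is the product of the images of $y$ under the $\bbZ_2$-algebra homomorphisms $A \to \QQbar_2$, each taken with a positive multiplicity. All of these images have positive valuation. By Lemma~\ref{lem:valuation}, the pairs $(r,y_i)$ with $r \in \mathcal{R}_m$ give distinct homomorphisms of this kind. Therefore
\[
	\sum_{r \in \mathcal{R}_m} v(t(r)) \le \frac{m}{2}.
\]
The Galois orbit of $r$ contributes $v(N_{\bbQ(r)/\bbQ}\,t(r))$ to this sum, and that is a positive integer. This proves (B).

For the last statement, take $m = 2^{n-1}$. The lower bound is (A). By Proposition~\ref{prop:fixed} and its proof, there are at most $\nu_2(m) < 2^{m-1}$ parameters $c$ of type $(m,2)$, namely roots of $F(-1,c)$. Each gives at most two values of $r$, so $\#\mathcal{R}_m < 2^m$.
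\end{proof}


\section{Parameters of large period}\label{sec:large}

We return to arbitrary $d \ge 2$. In view of Proposition~\ref{prop:semialgebraic}, a bound on the period will follow from a statement about the geometry of $\partial\calM$.

\begin{thm}\label{thm:geometric}
If $\Gamma$ is a semialgebraic subset of $\partial\calM$, then the periods of the parabolic parameters in $\Gamma$ are bounded.
\end{thm}

By an \textbf{analytic arc} we mean a real-analytic map $\gamma : I \to \bbC$ with nowhere vanishing derivative, where $I$ is an open interval. We will deduce Theorem~\ref{thm:geometric} from the following result.

\begin{prop}\label{prop:arc}
Let $\gamma$ be an analytic arc in $\partial\calM$ that passes through a parabolic parameter of type $(m,q)$. Then $q \ge 2$, and the period of every parabolic parameter on $\gamma$ divides $mq$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}, given Proposition~\ref{prop:arc}]
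Since $\calM$ is closed, its boundary has empty interior, and so $\Gamma$ has dimension at most one. By \cite[Prop.~2.9.10]{BCR}, the set $\Gamma$ is a union of finitely many points and finitely many analytic arcs. On each arc the periods are bounded, by Proposition~\ref{prop:arc}.
\end{proof}

We prove Proposition~\ref{prop:arc} in the next two subsections. In both, $\gamma : I \to \partial\calM$ is an analytic arc with $0 \in I$, and $c_0 := \gamma(0)$ has type $(m,q)$.

\subsection{Multiplier one}

At a parameter with $q = 1$, a hyperbolic component has a cusp, and this leaves no room for a smooth arc.

\begin{lem}\label{lem:cusp}
We have $q \ge 2$.
\end{lem}

\begin{proof}
Suppose that $q = 1$. Let $z_0$ be a point of the parabolic cycle, and set $H(z,c) := f_c^m(z) - z$. Then
\[
	H(z_0 + u, c_0) = au^k + O(u^{k+1})
\]
with $a \ne 0$ and $k \ge 2$. Since $H$ is a local equation for the smooth curve $Y_1(m)$, and $\partial H/\partial z$ vanishes at $(z_0,c_0)$, the derivative $\partial H/\partial c$ does not vanish there. So $u = z - z_0$ is a local coordinate on $Y_1(m)$. In terms of $u$, the parameter and the multiplier are
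\[
	c(u) = c_0 + bu^k + O(u^{k+1}), \qquad \rho(u) = 1 + kau^{k-1} + O(u^k),
\]
with $b \ne 0$.

The condition $\operatorname{Re}(a\xi^{k-1}) < 0$ holds on an open arc of directions $\xi \in \bbT$ of length $\pi/(k-1)$. As $\xi$ runs through this arc, the direction of $b\xi^k$ runs through an open arc of length $k\pi/(k-1) > \pi$. That arc must contain the direction of $\gamma'(0)$ or of $-\gamma'(0)$. After reversing $\gamma$ if necessary, we may therefore choose $\xi$ so that $\operatorname{Re}(a\xi^{k-1}) < 0$ and $b\xi^k$ is a positive multiple of $\gamma'(0)$.

For small $s > 0$, the equation $c(u) = \gamma(s)$ has a solution $u(s)$ such that $u(s) \to 0$ and $u(s)/|u(s)| \to \xi$ as $s \to 0$. Then $|\rho(u(s))| < 1$ for small $s$. Thus $f_{\gamma(s)}$ has an attracting cycle, which is impossible because $\gamma(s) \in \partial\calM$.
\end{proof}

\subsection{Multipliers of order at least two}

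Put $n := mq$. For $c \in \bbC$, let $\rho_1(c), \ldots, \rho_{d^n}(c)$ be the values of $(f_c^n)'$ at the roots of $f_c^n(z) - z$, listed with multiplicity. Their elementary symmetric functions are polynomials in $c$, so
\[
	R(c) := \prod_{i,j} \left(1 - \rho_i(c)\overline{\rho_j(c)}\right)
\]
is a polynomial in $c$ and $\overline{c}$. If $c \in \partial\calM$, then $|\rho_i(c)| \ge 1$ for all $i$. Consequently, for $c \in \partial\calM$,
\begin{equation}\label{eq:R}
	R(c) = 0 \iff \text{$f_c$ has a non-repelling cycle of period dividing $n$}.
\end{equation}

\begin{lem}\label{lem:vanishing}
The function $R \circ \gamma$ vanishes identically on $I$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cusp} we have $q \ge 2$. Theorem~\ref{thm:wakes}(A) then provides a component $W$ of period $m$, with $c_0 \in U(W)$, and a satellite $W'$ of period $n$ attached at $c_0$.

Suppose that the lemma is false. The zeros of the real-analytic function $R \circ \gamma$ are then isolated, so for small $\varepsilon > 0$ the connected set
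\[
	J := \gamma\big((0,\varepsilon)\big)
\]
lies in $\calM \cap U(W)$ and contains no zero of $R$. At every point of $\overline{W} \cup \overline{W'}$ there is a non-repelling cycle of period dividing $n$. By \eqref{eq:R}, the set $J$ is therefore disjoint from $\overline{W} \cup \overline{W'}$. Note also that $c_0 \in \overline{J}$.

By Theorem~\ref{thm:wakes}(B), $J$ is covered by the wakes of the satellites of $W$. These are open and pairwise disjoint, so $J$ lies in one of them. The closure of that wake contains the point $c_0 \in \overline{W}$, so by Theorem~\ref{thm:wakes}(C) the satellite in question is the one attached at $c_0$. That is, $J \subseteq U(W')$.

We may now repeat the argument with $W'$ in place of $W$. The set $J$ lies in $(\calM \cap U(W')) \setminus \overline{W'}$, hence in the wake of a single satellite $W''$ of $W'$. Since $c_0 \in \overline{U(W'')} \cap \overline{W'}$, this satellite is attached at $c_0$. But satellites of $W'$ are attached at parabolic parameters of period $mq$, whereas $c_0$ has period $m < mq$. This is a contradiction.
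\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arc}]
The first assertion is Lemma~\ref{lem:cusp}. Let $c$ be any parabolic parameter on $\gamma$. By Lemma~\ref{lem:vanishing} and \eqref{eq:R}, the map $f_c$ has a non-repelling cycle of period dividing $mq$. As $f_c$ has only one non-repelling cycle, this is its parabolic cycle.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proof}

It remains to put the pieces together. We repeat the statement for convenience.

\begin{mainthm}
Let $K$ be a number field, let $D \ge 1$, and let $\calP$ be the set of parabolic parameters $c$ for which $[\Kcyc(c) : \Kcyc] \le D$. Then
\begin{enumerate}
	\item the periods of the elements of $\calP$ are bounded in terms of $d$ and $D \cdot [K:\bbQ]$; and
	\item all but finitely many elements of $\calP$ have a period $m$ with $\nu_d(m) \le D$.
\end{enumerate}
Conversely, if $d^{1/(d-1)} \in K$, then $\calP$ contains every parabolic parameter whose period $m$ satisfies $\nu_d(m) \le D$.
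\end{mainthm}

\begin{proof}
Since $\Kcyc = K\Qab$, every $c \in \calP$ has degree at most $D \cdot [K:\bbQ]$ over $\Qab$. By Lemma~\ref{lem:integral} and Theorem~\ref{thm:wakes}, the number $d^2c$ is an algebraic integer and all conjugates of $c$ lie in $\partial\calM$. Proposition~\ref{prop:semialgebraic} gives a semialgebraic set $\Gamma$, depending only on $d$ and $D \cdot [K:\bbQ]$, with
\[
	\calP \subseteq \Gamma \subseteq \partial\calM.
\]
Part (A) now follows from Theorem~\ref{thm:geometric}.

Enlarging $K$ can only enlarge $\calP$, so in proving (B) we may assume that $\theta \in K$. By (A), only finitely many periods $m$ occur in $\calP$. By Proposition~\ref{prop:fixed}, each period with $\nu_d(m) > D$ occurs only finitely often. This proves (B), and the converse is the upper bound in Proposition~\ref{prop:fixed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclotomic}]
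We have $\nu_d(1) = 1$, $\nu_d(2) = d - 1$, and $\nu_d(m) \ge 3$ for $m \ge 3$. Parts (A) and (B) are therefore the case $D = 1$ of Theorem~\ref{thm:main}(B).

For (C), let $d \ge 4$. It suffices to show that no parabolic parameter of period one lies in $\Qab$. Suppose that $c \in \Qab$, and that $f_c$ has a fixed point $\alpha$ whose multiplier $\zeta = d\alpha^{d-1}$ is a root of unity. Then $c = \alpha(1 - \zeta/d)$, so $\alpha \in \Qab$. Since $\alpha\theta$ is a root of unity, we get $\theta \in \Qab$. Being real, $\theta$ is then totally real, so its conjugates lie in $\{\pm\theta\}$ and $\theta^2 = d^{2/(d-1)}$ is a rational integer. For $d \ge 4$ we have $1 < \theta^2 < 3$, which forces $d^2 = 2^{d-1}$. This is impossible, because $d$ would be even and $2^{d-1}$ would not be a square.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
Let $\omega(m)$ be the least degree over $\Qab$ of a parabolic parameter of period $m$. By Theorem~\ref{thm:main}(A), it tends to infinity with $m$. Let $c$ have type $(m,q)$, and let $\zeta$ be the multiplier of its parabolic cycle. This cycle is unique, so $\zeta \in \bbQ(c)$. Hence
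\[
	[\bbQ(c):\bbQ] = \varphi(q)\,[\bbQ(c):\bbQ(\zeta)] \ge \varphi(q)\,[\Qab(c):\Qab] \ge \omega(m)\varphi(q). \qedhere
\]
\end{proof}


\end{document}
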